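\documentclass[twocolumn,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Hard-Core Rule for Composite Fermions in the
Low-Zeeman-Energy Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every number of electrons and every filling factor,
which states of the lowest composite fermion band survive projection
onto the lowest Landau level when the Zeeman splitting vanishes. For
$2/3\le\nu\le1$ the survivors are {\em exactly the states of hard-core
holes}, whereas for $\nu<2/3$ no state is lost. We obtain the surviving
states in closed form and show that, with one Jastrow factor removed,
they are all the zero modes of a local Hamiltonian. For $r$ spin
components the hard-core condition becomes an $r$-body condition.
\end{abstract}
\maketitle

\section{Introduction}

The Zeeman splitting in a quantum Hall sample is often small compared
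with the interaction energy, and several fractions, including
$\nu=2/3$, have unpolarized ground states \cite{expt}. It is then
natural to keep the electrons in the lowest Landau level (LL) while
giving them full spin-rotation symmetry. In graphene, spin and valley
together suggest the same problem with four components \cite{multi}.
We consider $\nu\le1$; for two components, particle-hole symmetry
supplies the remaining filling factors.

Wu and Jain \cite{wujain} compared the spectra of six and eight
electrons in this limit with the composite fermion (CF) theory
\cite{jain,wdj}. They found that noninteracting CF's predict too many
low-lying states, and that the correct ones are selected by imposing a
hard-core condition on the CF's, or on their holes when a level is more
than half full. They also found that projection onto the lowest LL
annihilates some CF states. Most of these losses could be traced to the
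absence of a hard-core electron state with the required quantum numbers,
but others remained unexplained.

Later work has addressed both points. Rezayi and Read \cite{rr} ordered
the CF multiplets by Hund's rule. Balram, W\'ojs and Jain \cite{bwj}
inferred exclusion rules for the excited bands of spinless CF's from
finite systems. The closest exact results are those of Meyer, Liab{\o}tr{\o}
and Viefers \cite{mlv} and their sequels \cite{lm}, which give bases for
the ``simple'' CF states of multicomponent bosons in the disk geometry.
Parent Hamiltonians are known for unprojected Jain states with parallel
flux attachment \cite{bons}, while a search among few-body interactions
found none for the projected states that it examined \cite{sfjj}.
To our knowledge, the hard-core rule has not been derived, and the
annihilated states of the lowest band on the sphere have not been
classified.

Here we give this classification for all particle numbers, all filling
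factors and any number $r\ge2$ of components. For spin $1/2$ and
$2/3\le\nu\le1$, the hard-core rule is a theorem: the projection
enforces it, and removes nothing else. At lower filling factors the
projection removes nothing, so that the rule is there an independent
statement about energies. Our results concern the CF basis and a model
Hamiltonian. We do not prove that the CF states are the lowest ones for
the Coulomb interaction.

Section II defines the CF basis and the notion of a vacancy. Section III
states and proves the results, and compares them with
Ref.~\cite{wujain}. Section IV contains the conclusion.

\section{Composite Fermion Basis on the Sphere}

We place $N$ electrons with $r\ge2$ internal states, called spins, on a
sphere with monopole strength $q$ \cite{haldane}. A point is described
by a spinor $(u,v)$ with $|u|^2+|v|^2=1$, and the invariant measure
gives
\begin{equation}
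\int |u|^{2A}|v|^{2B}=\frac{A!\,B!}{(A+B+1)!}\;.
\label{beta}
\end{equation}
The lowest LL at strength $k/2$ is spanned by the orthogonal orbitals
$u^{k-m}v^m$, $0\le m\le k$, which we abbreviate as $z^m$. Let
${\cal V}_k$ be the corresponding space of $N$-particle orbital
functions, with no permutation symmetry imposed. It consists of the
polynomials in $z_1,\dots,z_N$ of degree at most $k$ in each variable.
The Jastrow factor
\begin{equation}
\Phi=\prod_{i<j}(u_iv_j-v_iu_j)=\pm\det(z_i^{\,m})
\end{equation}
belongs to ${\cal V}_{N-1}$.

The basis of Ref.~\cite{wujain} is obtained in three steps.

(i) Set $q^*=q-N+1$. The orbitals of the levels $0,\dots,n$ at $q^*$
span the homogeneous polynomials of degree $a$ in $(u,v)$ and degree $b$
in $(u^*,v^*)$, where
\begin{equation}
a-b=2q^*\;,\qquad \min(a,b)=n\;.
\end{equation}
For each spin there are $ab$ orbitals below level $n$ and $a+b+1$
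orbitals in it.

(ii) Take a fermion state $\chi$ of the {\em lowest band}, in which the
levels below $n$ are full and level $n$ holds the remaining $t$
particles. Thus $N=rab+t$, with $0\le t\le r(a+b+1)$.

(iii) With ${\cal P}$ the lowest LL projector, form
\begin{equation}
\Psi=\Phi\,\psi\;,\qquad \psi={\cal P}\,\Phi\,\chi\;.
\label{map}
\end{equation}

The function $\psi$ is a state of $r$-component bosons with orbital part
in ${\cal V}_d$, where
\begin{equation}
d=N-1+a-b=2q+1-N
\end{equation}
is the number of flux quanta added to the $\nu=1$ state. An electron
state is {\em hard-core} if it vanishes whenever two electrons coincide.
The hard-core states are precisely the products of $\Phi$ with such
boson states, and we denote their space by ${\cal H}_d$. Multiplication
by $\Phi$ is one-to-one, so all annihilation occurs in the map
$\chi\mapsto\psi$. For the same reason, Theorems 1 and 2 below also
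apply when further Jastrow factors are attached to $\Psi$.

A Laughlin quasihole at $\Omega=(u_0,v_0)$ is created by the factor
$\prod_i(v_0u_i-u_0v_i)$. As $\Omega$ varies, these factors span the
same space as the elementary symmetric polynomials $e_0=1,e_1,\dots,e_N$
of the $z_i$, regarded as elements of ${\cal V}_1$. A lowest LL state
contains such a factor exactly when the coherent orbital
$|\Omega\rangle$ is empty for every spin. We then say that it has a
{\em vacancy} at $\Omega$. The orbital functions with a vacancy span
\begin{equation}
{\cal J}_k=\sum_{m=0}^{N}e_m{\cal V}_{k-1}\subset{\cal V}_k\;,
\qquad {\cal J}_0=0\;.
\end{equation}
A state orthogonal to all states with a vacancy will be called
{\em vacancy-free}. These are the zero modes of the positive operator
\begin{equation}
W=\int d\Omega\,\prod_{i=1}^N
\bigl(1-|\Omega\rangle\langle\Omega|_i\bigr)
=\int d\Omega\,:\!e^{-\hat n_\Omega}\!:\;,
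\label{W}
\end{equation}
where $\hat n_\Omega$ counts the particles in $|\Omega\rangle$. The same
definitions, complex conjugated, apply at negative monopole strength.

For fermions the integrand of $W$ is
$\prod_\sigma(1-\hat n_{\Omega\sigma})$, so $W$ is a contact interaction
among $r$ holes. For $r=2$ it is proportional to the pseudopotential
$V_0$ acting on holes. {\em A state of spin-$1/2$ fermions is therefore
vacancy-free if and only if its holes are hard-core.}

\section{Exact Results}

The first case to consider is that of CF's which occupy only their
lowest level, with $q^*\le0$. Then $a=0$, $b=2|q^*|$, and $b+d=N-1$. The
conditions $d\ge0$ and $N\le r(b+1)$ correspond, for large $N$, to
$r/(2r-1)\le\nu\le1$.

\medskip
\noindent{\bf Theorem 1.} {\em Let $a=0$ and $d\ge0$. The states
annihilated by $\chi\mapsto{\cal P}\Phi\chi$ are exactly the linear
combinations of states with a vacancy. The vacancy-free fermion states
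are mapped one-to-one onto the vacancy-free boson states.}

\medskip
\noindent{\bf Theorem 2.} {\em In all other cases, that is, for $b=0$ or
for $a,b\ge1$, the map $\chi\mapsto{\cal P}\Phi\chi$ is one-to-one on
the lowest band.}

\medskip
Let ${\cal C}_d\subset{\cal H}_d$ be the space of electron states
(\ref{map}) obtained in Theorem 1, with ${\cal C}_d=0$ for
$d>(r-1)N/r$. Let ${\cal E}_k$ be the span of the products of $k$
quasihole factors, and let $B^\dagger_{m\sigma}$ create a boson in the
normalized orbital $m$ of ${\cal V}_d$.

\medskip
\noindent{\bf Theorem 3.} {\em (a) For every $d\ge0$, multiplication
gives an isomorphism
\begin{equation}
{\cal H}_d\cong\bigoplus_{k=0}^{d}{\cal E}_k\otimes{\cal C}_{d-k}\;,
\quad \dim{\cal E}_k=\binom{N+k}{k}\;.
\label{decomp}
\end{equation}
(b) For $r=2$ and $2d\le N$, the states of ${\cal C}_d$ are exactly
$\Psi=\Phi\psi$ with
\begin{align}
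|\psi\rangle&={\rm Res}(A_\uparrow,A_\downarrow)\,|\eta\rangle\;,
\label{res}\\
A_\sigma(z)&=\sum_{m=0}^d\binom{d}{m}^{1/2}B^\dagger_{m\sigma}z^m\;.
\nonumber
\end{align}
Here ${\rm Res}$ is the resultant of two polynomials of degree $d$ (the
$2d\times2d$ Sylvester determinant), and $\eta$ is an arbitrary state of
$N-2d$ bosons in the same orbitals.}

\medskip
Theorems 1 and 3 rest on the following duality.

\medskip
\noindent{\bf Lemma.} {\em For every $k\ge0$, the dimension of
${\cal V}_k/{\cal J}_k$ is the number of permutations of $N$ objects
with $k$ descents. If $b+d=N-1$ and $f\in{\cal V}_d$, then
$\langle\Phi|ff'\rangle=0$ for all $f'\in{\cal V}_b$ if and only if
$f\in{\cal J}_d$.}

\medskip
The algebra behind the Lemma is known. The ring $\bigoplus_k{\cal V}_k$
is a Segre product and is Gorenstein \cite{gw}, and its descent bases
and symmetric-function module structure have been studied in
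Refs.~\cite{descent,segre}. The description of the image in Theorem 1 is
closely related to the theorem of Conner {\em et al.} \cite{conner} that
Sylvester minors generate the ideal of polynomials with a common root.
We give an elementary proof of the Lemma, whose first step is the
straightening argument of Ref.~\cite{descent}.

\medskip
\noindent{\em Proof of the Lemma.} Let $w=(w_1,\dots,w_N)$ be an
ordering of the particle labels. A position $1\le i<N$ is a descent if
$w_i>w_{i+1}$, and an ascent otherwise. Define exponent vectors
$\alpha(w)$ and $\beta(w)$ by letting $\alpha(w)_{w_i}$ be the number of
descents, and $\beta(w)_{w_i}$ the number of ascents, at positions
$\ge i$. Then
\begin{equation}
\alpha(w)_{w_i}+\beta(w)_{w_i}=N-i\;.
\label{ab}
\end{equation}

We first show that the monomials $z^{\alpha(w)}$, where $w$ has $k$
descents, span ${\cal V}_k/{\cal J}_k$. Given a monomial
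$z^x\in{\cal V}_k$, let $w$ list the labels in order of decreasing
exponent, with ties listed in order of increasing label. Define the gaps
\begin{equation}
\Delta_0=k-x_{w_1},\quad \Delta_i=x_{w_i}-x_{w_{i+1}},\quad
\Delta_N=x_{w_N}.
\label{gaps}
\end{equation}
They add up to $k$ and satisfy $\Delta_i\ge\delta_i$, where $\delta_i$
is 1 at a descent and 0 otherwise ($\delta_0=\delta_N=0$). If
$\Delta_i=\delta_i$ for all $i$, then $x=\alpha(w)$ and $w$ has $k$
descents.

Otherwise choose $i$ with $\Delta_i>\delta_i$, and obtain $x'$ from $x$
by lowering the exponents of $w_1,\dots,w_i$ by one. Then
$z^{x'}\in{\cal V}_{k-1}$, and $x'$ determines the same ordering $w$.
Order monomials by the sum of the squares of their exponents, and break
ties lexicographically. The greatest monomial of
$e_iz^{x'}\in{\cal J}_k$ is found by raising the $i$ largest exponents
of $x'$, preferring small labels among equal exponents. It is therefore
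$z^x$. Hence $z^x$ equals a combination of smaller monomials modulo
${\cal J}_k$, and the claim follows by induction. In particular,
${\cal J}_k={\cal V}_k$ for $k\ge N$.

Next, all monomials of $\Phi$ have the same norm. Up to a nonzero
constant, $\langle\Phi|z^x\rangle$ is thus the sign of $x$ if $x$ is a
permutation of $(N-1,\dots,0)$, and is zero otherwise. This functional
depends only on the antisymmetric part of its argument. It vanishes on
${\cal J}_{N-1}$, because the $e_m$ are symmetric and ${\cal V}_{N-2}$
contains no antisymmetric function. This proves the ``if'' statement.

Finally, for orderings $w,w'$ with $d$ descents, and hence $b$ ascents,
consider the matrix
\begin{equation}
M_{ww'}=\langle\Phi|z^{\alpha(w)}z^{\beta(w')}\rangle\;.
\end{equation}
Its diagonal elements are nonzero by Eq.~(\ref{ab}). Suppose that
$M_{ww'}\ne0$. Then some ordering $y$ satisfies
\begin{equation}
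\alpha(w)_{y_i}+\beta(w')_{y_i}=N-i\quad\mbox{for all }i\;.
\label{y}
\end{equation}
Put $\lambda_i=\alpha(w)_{w_i}$ and $\lambda'_i=\alpha(w')_{w'_i}$. The
entries of $\alpha(w)$ in decreasing order are the $\lambda_i$, and
those of $\beta(w')$ are the $N-i-\lambda'_i$. Summing Eq.~(\ref{y})
over $i\le s$ gives
\begin{equation}
\sum_{i\le s}\lambda'_i\le\sum_{i\le s}\lambda_i
\quad\mbox{for all }s\;.
\label{dom}
\end{equation}

If equality holds for all $s$, then $\alpha(w)_{y_i}=\lambda_i$ and
$\beta(w')_{y_i}=N-i-\lambda'_i$. In that case $y$ differs from $w$ only
within the ascending runs of $w$, and from $w'$ only within the
descending runs of $w'$. The numbers of inversions then obey
${\rm inv}\,w\le{\rm inv}\,y\le{\rm inv}\,w'$, with equality throughout
only if $w=w'$.

List the orderings by decreasing $\sum_s\sum_{i\le s}\lambda_i$, and
break ties by increasing number of inversions. We have shown that $M$ is
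triangular in this order, so it is invertible. No nonzero combination of
the $z^{\alpha(w)}$ can therefore pair to zero with all of ${\cal V}_b$.
These monomials consequently form a basis of ${\cal V}_d/{\cal J}_d$,
and the ``only if'' statement follows. \hfill$\square$

\medskip
\noindent{\em Proof of Theorem 1.} At first ignore spin and statistics.
For $a=0$ we have $\chi^*\in{\cal V}_b$, and for any $f\in{\cal V}_d$,
\begin{equation}
\langle f|{\cal P}\Phi\chi\rangle=\int f^*\Phi\chi
=\langle f\chi^*|\Phi\rangle\;.
\end{equation}
The Lemma, with $b$ and $d$ interchanged, shows that ${\cal P}\Phi\chi=0$
exactly when $\chi^*\in{\cal J}_b$. The Lemma as stated shows that the
orthogonal complement of the image is ${\cal J}_d$. The map is therefore
a bijection between the orthogonal complements of ${\cal J}_b^*$ and
${\cal J}_d$.

These subspaces are invariant under permutations of the particles. The
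map does not act on spin, and it commutes with each permutation up to
the sign of that permutation. Restoring the spins and restricting to
antisymmetric $\chi$ gives the theorem. \hfill$\square$

\medskip
\noindent{\em Proof of Theorem 3.} (a) Let ${\cal S}_k$ be the space of
homogeneous polynomials of degree $k$ in $N+1$ symbols, of dimension
$\binom{N+k}{k}$. Substituting $e_0,\dots,e_N$ for the symbols and
multiplying defines a map
\begin{equation}
\bigoplus_{k=0}^d{\cal S}_k\otimes{\cal J}_{d-k}^\perp
\longrightarrow{\cal V}_d\;.
\label{free}
\end{equation}
It is onto, by induction from
${\cal V}_d={\cal J}_d^\perp+\sum_me_m{\cal V}_{d-1}$.

By the Lemma, the left side has dimension
$\sum_w\binom{N+d-{\rm des}\,w}{N}$, where the sum runs over orderings
with ${\rm des}\,w\le d$ descents. The right side has the same
dimension. Indeed, Eq.~(\ref{gaps}) labels each of its monomials by an
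ordering $w$ and $N+1$ nonnegative integers $\Delta_i-\delta_i$ with sum
$d-{\rm des}\,w$, and every such label occurs once. The map (\ref{free})
is thus an isomorphism, and ${\cal S}_k\cong{\cal E}_k$.

Now restore the spins, take the symmetric part, and multiply by $\Phi$.
By Theorem 1, ${\cal J}_{d-k}^\perp$ becomes ${\cal C}_{d-k}$. This
remains true for $d-k>(r-1)N/r$, where both spaces vanish: either
$d-k\ge N$ and ${\cal J}_{d-k}^\perp=0$, or the fermions of Theorem 1 do
not fit into their level.

(b) For a one-particle state $g=(g_\uparrow,g_\downarrow)$, a pair of
polynomials of degree $d$, consider
\begin{equation}
F(g)=\langle\psi|g^{\otimes N}\rangle\;.
\end{equation}
This is a homogeneous polynomial of degree $N$ in the coefficients of
$g$. It determines $\psi$, and every such polynomial occurs. The boson
states with a vacancy at $\Omega$ are spanned by the $g^{\otimes N}$
with $g_\uparrow(\Omega)=g_\downarrow(\Omega)=0$. Hence $\psi$ is
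vacancy-free exactly when $F$ vanishes on all pairs with a common zero
on the sphere.

For $d\ge1$, these pairs form the zero set of the resultant, an
irreducible polynomial of degree $2d$ with real coefficients \cite{gkz}.
By the Nullstellensatz, the condition is that the resultant divide $F$.
Since the normalized orbitals are proportional to $\binom dm^{1/2}z^m$,
this is Eq.~(\ref{res}). For $d=0$ there is no condition, and
${\rm Res}=1$. \hfill$\square$

\medskip
For Theorem 2 we isolate a leading orbital configuration, an idea
familiar from the root configurations of Jain states \cite{rbh} and
from Ref.~\cite{lm}. The additional work here is to keep track of the
spins and of the two poles of the sphere.

\medskip
\noindent{\em Proof of Theorem 2.} For $b=0$ no projection is needed,
and there is nothing to prove. Let $a,b\ge1$. Then $N\ge rab\ge2b$ and
$d\ge1$.

Sort the orbitals at $q^*$ into classes according to
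$j=\deg_v-\deg_{v^*}$, where $-b\le j\le a$. Using $|u|^2=1-|v|^2$, the
orbitals of class $j$ in the levels $0,\dots,n$ are spanned by
\begin{equation}
\phi_j|v|^{2s},\quad 0\le s\le\ell_j=\min(a,b,a-j,b+j),
\end{equation}
where $\phi_j$ is a monomial with no factor $|u|^2$ or $|v|^2$. Those
with $s<\ell_j$ span the filled levels. Note that $\ell_j\ge1$ for the
{\em interior} classes $-b<j<a$, and $\ell_{-b}=\ell_a=0$.

Let $t_j$ be the number of particles of class $j$ in level $n$. For a
given {\em pattern} $\{t_j\}$, a Slater determinant contains
$r\ell_j+t_j$ orbitals of class $j$. It is specified by the sets of
$t_j$ spins that have $s=\ell_j$. The states with this pattern thus form
the space $\bigotimes_j\Lambda^{t_j}{\mathbb C}^r$.

Take $g=\sum_{k=0}^d\gamma_k^*z^k$ with $\gamma_k\in{\mathbb C}^r$. We
must show that $\langle g^{\otimes N}|\Phi\chi\rangle$ is a nonzero
polynomial in the $\gamma_k$ whenever $\chi\ne0$. If $\chi$ is a Slater
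determinant, expansion of $\Phi$ and $\chi$ shows that this overlap is a
fixed constant times an $N\times N$ determinant. Its element in row
$m=0,\dots,N-1$ and column $(j,s,\sigma)$ is
\begin{equation}
\int g_\sigma^*\,z^m\phi_j|v|^{2s}
=\gamma_{m+j,\sigma}\,c_j(m)\,P_{js}(m)
\label{entry}
\end{equation}
if $0\le m+j\le d$, and zero otherwise. To evaluate it, use
Eq.~(\ref{beta}) with $B=m+\max(j,0)+s$, noting that $A+B$ does not
depend on $m$. This gives $c_j(m)>0$, and shows that $P_{js}$ is a
polynomial of degree exactly $s$.

Expand the determinant by classes. Each term assigns a class $j(m)$ to
every row, and is a product of one minor $D_j$ for each class. The
orbital indices that appear in it are $k=m+j(m)$. Rank the assignments
first by the number of indices equal to $0$ or $d$, and then by
$\sum k^2$. We claim that each pattern has a unique highest assignment,
given for $0\le m<b$ by
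\begin{equation}
j(m)=-m\;,\qquad j(N-1-m)=a-b+m\;,
\label{outer}
\end{equation}
with the remaining columns assigned to the {\em middle} rows
$b,\dots,N-1-b$ in nondecreasing order of $j$.

This assignment is allowed. Equation (\ref{outer}) uses only interior
classes, each at most twice, and each of these has at least $r\ge2$
columns. A middle row gives $0\le k\le d$ with every class.

To see that it is the highest, observe that an index $0$ requires
$j(m)=-m$. This is possible only for $m<b$, and for $m=b$ if $t_{-b}>0$.
Likewise, an index $d$ is possible only in the last $b$ rows, and in row
$N-1-b$ if $t_a>0$. Our assignment realizes all these possibilities, so
any highest assignment obeys Eq.~(\ref{outer}). On the middle rows,
maximizing $\sum k^2$ amounts to maximizing $\sum mj(m)$, and the
nondecreasing order is the unique maximizer. This proves the claim.

The middle indices of the highest assignment increase strictly. They are
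what is left of the full list of indices after deleting $b$ copies of
$0$ and $b$ copies of $d$. That list therefore determines $j(m)$, and so
determines the pattern. Among the patterns present in $\chi$, choose one
whose highest assignment has the greatest rank, and let $\chi_0\ne0$ be
the corresponding component of $\chi$. No other pattern or assignment
contributes monomials with the same list of indices. It remains to show
that $\prod_jD_j$, extended linearly, does not vanish identically on
$\chi_0$.

Every vector $\gamma_k$ with $0<k<d$ occurs in at most one row. We call
these vectors {\em free}. Each of $\gamma_0$ and $\gamma_d$ occurs at
most once in a class. Fix $\gamma_0$ and $\gamma_d$ to be linearly
independent, and change the spin basis so that they are the first two
unit vectors. This multiplies each filled orbital's contribution by a
nonzero determinant and acts invertibly on $\Lambda^{t_j}{\mathbb C}^r$.

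Consider an interior class and a set $I$ of $t_j$ spins. Since
$\ell_j\ge1$, we can choose the free vectors of this class to be unit
vectors in such a way that spin $\sigma$ appears in $\ell_j+1$ of its
rows for $\sigma\in I$, and in $\ell_j$ rows otherwise. The minor then
splits into one block for each spin. For the spin set $I$, every block
is a nonzero multiple of a Vandermonde determinant, by
Eq.~(\ref{entry}). For any other set, some block is not square and the
minor vanishes. Thus $D_j$ maps $\Lambda^{t_j}{\mathbb C}^r$ one-to-one
into the polynomials in the free vectors of its class.

If the class $j=-b$ is occupied, its minor is, up to a nonzero constant,
the alternating form in $\Lambda^{t_{-b}}{\mathbb C}^r$ evaluated on
$\gamma_0$ and $t_{-b}-1$ free vectors. The same holds for $j=a$ with
$\gamma_d$.

Different classes have different free vectors, and a tensor product of
one-to-one maps is one-to-one. So if $\prod_jD_j$ vanished identically
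on $\chi_0$, the contraction of $\chi_0$ with $\gamma_0$ in the factor
$j=-b$ and with $\gamma_d$ in the factor $j=a$ would be zero. (A
contraction is omitted if its class is empty.) This would hold for all
independent pairs $\gamma_0,\gamma_d$, and by continuity for all pairs.
It would force $\chi_0=0$, a contradiction. \hfill$\square$

\medskip
We now draw some consequences.

(i) The resultant is invariant under both spatial and spin rotations.
For $r=2$ and $2d\le N$, the CF states therefore have the $L$-$S$
content of $N-2d$ spin-$1/2$ bosons in a shell of angular momentum
$d/2$. In particular,
\begin{equation}
\dim{\cal C}_d=\binom{N+1}{2d+1}\;,\qquad S\le\frac N2-d\;.
\label{count}
\end{equation}
At $N=2d$ only one state is left. The spin-singlet $2/3$ state of
Ref.~\cite{wdj} is thus exactly $\Phi$ times
${\rm Res}(A_\uparrow,A_\downarrow)|0\rangle$.

(ii) Table I applies these formulas to the systems of
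Ref.~\cite{wujain}. It reproduces the surviving multiplets found there,
and Theorem 2 accounts for the absence of annihilation at all the other
values of $q$. The case singled out there as nontrivial is the loss of
the 3-0 multiplet at $N=6$, $q=3.5$, although a hard-core electron
multiplet with these quantum numbers exists. The lost multiplet consists
of two CF holes at the same point, so Theorem 1 removes it. The electron
multiplet is accounted for by the $k=1$ term of Eq.~(\ref{decomp}): it
is a quasihole, with $L=3$, added to the 0-0 state at $q=3$.

(iii) Equation (\ref{decomp}) gives the hard-core rule a meaning in
terms of electrons alone. Hard-core electron states, which describe
skyrmions near $\nu=1$ \cite{mfb}, are generated without redundancy by
adding Laughlin quasiholes to the states of Theorem 1. The rule
therefore gives exactly the quantum numbers of the hard-core states
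that are orthogonal to every state with a quasihole factor.

For $r=2$ and $d=1$, the terms with $k\ge1$ have $S=N/2$. For $d=2$ they
have $L+S\ge N/2$, because ${\cal E}_1$ has $L=N/2$ and all multiplets
of ${\cal C}_1$ have $L=S$. In the remaining $L$-$S$ sectors, every
hard-core state is a CF state. There the CF basis gives the exact
finite-energy spectrum in the limit $V_0\to\infty$, for all $N$ and all
values of the other pseudopotentials.

(iv) Theorem 1 also identifies a parent Hamiltonian. The zero modes of
$W$ for $r$-component bosons are {\em exactly} the projected CF states
$\psi$ of that theorem. There are none for $N<rd/(r-1)$. At
$N=rd/(r-1)$ the zero mode is unique, and it is the SU($r$) singlet Jain
state at boson filling factor $r/(r-1)$. For $r=2$ this is the CF wave
function for the bosonic integer quantum Hall state \cite{biqh}.

Each term of $W$ refers to a single coherent orbital, but it involves
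arbitrarily many particles, so there is no conflict with
Ref.~\cite{sfjj}. We do not prove that $W$ has a gap uniform in $N$.
Nor does $W$ provide a local Hamiltonian for the electrons, since
multiplication by $\Phi$ is not unitary.

(v) A hard core for pairs is special to spin $1/2$. For $r$ components
the projection forbids only the coincidence of $r$ holes, and so for
four components the exact rule is a four-body one. Multiplying the
generating function of Eq.~(\ref{decomp}) by $(1-x)^{N+1}$, where $x$
marks $d$, gives the number of surviving states as
\begin{equation}
\sum_{k=0}^d(-1)^k\binom{N+1}{k}\binom{N+r(d-k+1)-1}{N}\;.
\end{equation}

(vi) Theorems 1 and 2 imply that the singlet states (\ref{map}) with $n$
filled levels, at $\nu=rn/(2rn\pm1)$, are nonzero for every allowed $N$.
Theorem 2 also shows that the hard-core rule cannot be attributed to the
projection for spin $1/2$ at $\nu<2/3$. The states that the rule
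discards are there nonzero, and linearly independent of those that it
keeps.

\begin{table}
\caption{Lowest-band states of spin-$1/2$ CF's before and after
projection, from Theorem 3(b), for the systems of Ref.~\cite{wujain}
covered by Theorem 1. The counts include all values of $L_z$ and $S_z$.}
\begin{tabular}{|c|c|c|c|c|l|}\hline
$N$ & $q$ & $d$ & before & after & surviving $L$-$S$\\ \hline
6 & 3.0 & 1 & 210 & 35 & 0-0, 1-1, 2-2\\
6 & 3.5 & 2 & 28 & 21 & 1-0, 0-1, 2-1\\
6 & 4.0 & 3 & 1 & 1 & 0-0\\ \hline
8 & 5.0 & 3 & 45 & 36 & 0-0, 2-0, 1-1, 3-1\\
8 & 5.5 & 4 & 1 & 1 & 0-0\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

We have classified the states of the lowest CF band that survive
projection at zero Zeeman energy, for all system sizes, filling factors
and numbers $r\ge2$ of components. For spin $1/2$ and $2/3\le\nu\le1$,
the hard-core rule found numerically in Ref.~\cite{wujain} is exact, and
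the states it selects are known in closed form. Showing that these
states lie lowest for the Coulomb interaction remains an open problem.

\begin{thebibliography}{99}

\bibitem{expt} R.G. Clark {\em et al.}, Phys. Rev. Lett. {\bf 62}, 1536
(1989); J.P. Eisenstein, H.L. Stormer, L.N. Pfeiffer, and K.W. West,
Phys. Rev. B {\bf 41}, 7910 (1990).

\bibitem{multi} A.C. Balram, C. T\H{o}ke, A. W\'ojs, and J.K. Jain,
Phys. Rev. B {\bf 91}, 045109 (2015).

\bibitem{wujain} X.G. Wu and J.K. Jain, ``Fractional quantum Hall states
in low-Zeeman-energy limit,'' Phys. Rev. B {\bf 49}, 7515 (1994).

\bibitem{jain} J.K. Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).

\bibitem{wdj} X.G. Wu, G. Dev, and J.K. Jain, Phys. Rev. Lett.
{\bf 71}, 153 (1993).

\bibitem{rr} E. Rezayi and N. Read, Phys. Rev. Lett. {\bf 72}, 900
(1994).

\bibitem{bwj} A.C. Balram, A. W\'ojs, and J.K. Jain, Phys. Rev. B
{\bf 88}, 205312 (2013).

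\bibitem{mlv} M.L. Meyer, O. Liab{\o}tr{\o}, and S. Viefers, ``Linear
dependencies between composite fermion states,'' arXiv:1507.04099.

\bibitem{lm} O. Liab{\o}tr{\o} and M.L. Meyer, ``Composite fermion basis
for two-component Bose gases,'' arXiv:1701.04278; O. Liab{\o}tr{\o},
``Composite fermion basis for $M$-component Bose gases,''
arXiv:1704.01772.

\bibitem{bons} S. Bandyopadhyay, G. Ortiz, Z. Nussinov, and A. Seidel,
Phys. Rev. Lett. {\bf 124}, 196803 (2020).

\bibitem{sfjj} G.J. Sreejith, M. Fremling, G.S. Jeon, and J.K. Jain,
Phys. Rev. B {\bf 98}, 235139 (2018).

\bibitem{haldane} F.D.M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983);
T.T. Wu and C.N. Yang, Nucl. Phys. B {\bf 107}, 365 (1976).

\bibitem{gw} S. Goto and K. Watanabe, J. Math. Soc. Japan {\bf 30}, 179
(1978).

\bibitem{descent} A.M. Garsia and D. Stanton, Adv. Math. {\bf 51}, 107
(1984); R.M. Adin, F. Brenti, and Y. Roichman, Trans. Amer. Math. Soc.
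{\bf 357}, 3051 (2005).

\bibitem{segre} B. Braun and M. Olsen, European J. Combin. {\bf 69}, 237
(2018); C. Raicu, S.V. Sam, and J. Weyman, Vietnam J. Math. {\bf 50},
501 (2022).

\bibitem{conner} A. Conner, M. Micha{\l}ek, M. Schindler, and
B. Szendr\H{o}i, ``Polynomial systems admitting a simultaneous
solution,'' arXiv:2306.02085.

\bibitem{gkz} I.M. Gelfand, M.M. Kapranov, and A.V. Zelevinsky,
{\em Discriminants, Resultants, and Multidimensional Determinants}
(Birkh\"auser, Boston, 1994), Chap.~12.

\bibitem{rbh} N. Regnault, B.A. Bernevig, and F.D.M. Haldane, Phys. Rev.
Lett. {\bf 103}, 016801 (2009).

\bibitem{mfb} A.H. MacDonald, H.A. Fertig, and L. Brey, Phys. Rev. Lett.
{\bf 76}, 2153 (1996).

\bibitem{biqh} T. Senthil and M. Levin, Phys. Rev. Lett. {\bf 110},
046801 (2013); Y.-H. Wu and J.K. Jain, Phys. Rev. B {\bf 87}, 245123
(2013).

\end{thebibliography}
\end{document}
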